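\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\T{{\mathbb T}}
\newcommand\E{{\mathcal E}}

\begin{document}

\title[Growth of Sobolev norms for NLS: a short proof]{A short proof of the bounds on the growth of Sobolev norms for NLS on $2d$ and $3d$ manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the three theorems of Planchon, Tzvetkov and Visciglia on the defocusing nonlinear Schr\"odinger equation (NLS) on a compact manifold. These are polynomial bounds on the $H^m$ norms for odd powers in $2d$, exponential bounds for the cubic equation in $3d$, and a polynomial bound on the $H^2$ norm for sub-cubic powers in $3d$. One nonnegative modified energy and one pointwise estimate cover all cases and both parities of $m$. Only homogeneous Strichartz estimates are used.
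\end{abstract}

\maketitle

\section{Introduction}

Let $(M^d,g)$ be a smooth compact Riemannian manifold without boundary, of dimension $d$, and let $\Delta$ be its Laplace--Beltrami operator. We consider the Cauchy problem
\begin{equation}\label{nls}
\begin{cases}
i\partial_t u+\Delta u=F(u):=|u|^{p-1}u, & (t,x)\in\R\times M^d,\\
u(0)=\varphi\in H^m(M^d),
\end{cases}
\end{equation}
where $m\geq2$ is an integer, and we ask how large $\|u(t)\|_{H^m}$ can become as $t\to\infty$.

This norm detects the transfer of energy to high frequencies, which does occur on $\T^2$ (see \cite{CKSTT}). Polynomial upper bounds go back to Bourgain \cite{B2} and Staffilani \cite{S}; see \cite{Z} for compact manifolds. On the other hand, the mass and the Hamiltonian
\[
\int_{M^d}|u|^2,\qquad
\int_{M^d}\Big(\frac12|\nabla u|^2+\frac1{p+1}|u|^{p+1}\Big)
\]
are conserved, so that
\begin{equation}\label{H1}
K:=\sup_{t\in\R}\|u(t)\|_{H^1}\leq C(\|\varphi\|_{H^1}).
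\end{equation}

Planchon, Tzvetkov and Visciglia \cite{PTV} bounded the higher norms on an arbitrary manifold in the following three cases, to which we restrict ourselves:
\[
\begin{array}{lll}
d=2, & p\geq3\text{ an odd integer}, & m\geq2;\\
d=3, & p=3, & m\geq2;\\
d=3, & 2<p<3, & m=2.
\end{array}
\]
Theorems \ref{th2d}--\ref{thsub} below are theirs, and so is the strategy of combining a modified energy with Strichartz estimates. Our purpose is to give a simpler proof. As in \cite{PTV}, the statements are a priori bounds for a given global solution; for the Cauchy theory see \cite{BGT}.

The energies of \cite{PTV} are built on the time derivatives $\partial_t^ku$, as are those of the later works \cite{PTV2,HQ}. We use instead
\[
\E_m(u)=\|(-\Delta)^{m/2}u\|_{L^2}^2+\int_{M^d}F'(u)Du\cdot Du,
\]
where $D$ is the operator $\Delta^k$ or $\nabla\Delta^k$ of order $m-1$, and $F'$ is the differential of $F$ as a map of $\R^2$. This is modeled on the second variation of the Hamiltonian in the direction $Du$. The proof becomes simpler in three ways.
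\begin{enumerate}
\item The matrix $F'(u)$ is symmetric and nonnegative. By symmetry, $\frac d{dt}\E_m$ has only two terms, whatever the parity of $m$. By positivity, $\E_m$ and the mass control the $H^m$ norm. We thus need neither separate energies for even $m$, odd $m$ and sub-cubic powers, nor the inductive comparison of $\partial_t^ku$ with $\Delta^ku$.
\item Both terms are controlled by the same function $U^{p-2}G^2$, where $U$ and $G$ are weighted sums of derivatives of $u$. This replaces the term by term multilinear estimates, which are carried out in \cite{PTV} separately in each dimension.
\item In $3d$ we work on time intervals of length about $\|u\|_{H^m}^{-1/(m-1)}$. On such intervals Duhamel's formula and the homogeneous Strichartz estimate suffice. The inhomogeneous endpoint estimate with source in $L^2_tL^{6/5}_x$, on which \cite{PTV} relies, is not needed.
\end{enumerate}

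The energy has close relatives in the literature. Modified energies for NLS on planar domains were used by Tsutsumi \cite{Ts} and by Ozawa and Visciglia \cite{OV}; for $m=2$, identity \eqref{kinetic} below is the first step of the computation in \cite{OV}. The leading part of the odd order energies of \cite{PTV} is the second variation of the Hamiltonian in the direction $\partial_t^ku$. For the cubic wave equation, the analogue of our correction term appears in the work of Oh and Tzvetkov \cite{OT}. Finally, in their study of Gaussian measures for NLS on $\T^2$, Tolomeo and Visciglia \cite{TV} use space derivatives and a chain rule remainder like \eqref{defR}. Their correction involves only the antilinear part of $F'(u)$; it has no sign and leads to a longer identity.

To state the result in $2d$, fix $s_0\in[0,\frac12)$ such that
\begin{equation}\label{L4}
\|e^{it\Delta}f\|_{L^4((0,1)\times M^2)}\lesssim\|f\|_{H^{s_0}(M^2)}.
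\end{equation}
One may take $s_0=\frac14$ on every surface \cite{BGT}, and any $s_0>0$ on $\T^2$ \cite{B1}. All constants may depend on the manifold, on $p$ and on $s_0$.

\begin{theorem}\label{th2d}
Let $d=2$, let $p\geq3$ be an odd integer, and let $u\in C(\R;H^m(M^2))$ solve \eqref{nls}. For all $\epsilon>0$ and $T>0$,
\[
\sup_{[0,T]}\|u(t)\|_{H^m}\leq C(1+T)^{\frac{m-1}{1-2s_0}+\epsilon},
\qquad C=C(\epsilon,m,\|\varphi\|_{H^m}).
\]
\end{theorem}

The next two results concern dimension three.

\begin{theorem}\label{th3d}
Let $(d,p)=(3,3)$ and let $u\in C(\R;H^m(M^3))$ solve \eqref{nls}. For all $T>0$,
\[
\sup_{[0,T]}\|u(t)\|_{H^m}\leq C\exp(CT),
\qquad C=C(m,\|\varphi\|_{H^m}).
\]
\end{theorem}

\begin{theorem}\label{thsub}
Let $d=3$, $2<p<3$, and let $u\in C(\R;H^2(M^3))$ solve \eqref{nls}. For all $T>0$,
\[
\sup_{[0,T]}\|u(t)\|_{H^2}\leq C(1+T)^{\frac4{3-p}},
\qquad C=C(\|\varphi\|_{H^2}).
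\]
\end{theorem}

\begin{rem}
Set $\nu=(1+\E_m(u))^{\frac1{2m-2}}$ and $N=\max_{[0,T]}\nu$. One may think of $N$ as the highest frequency reached by the solution before time $T$. The three theorems will be read off from the inequalities
\begin{align*}
N&\leq\nu(0)+C_\epsilon(1+T)N^{2s_0+\epsilon} &&(d=2),\\
N&\leq\nu(0)+C+CTN^{\frac{p+1}4} &&(d=3).
\end{align*}
\end{rem}

\subsection*{Notation and classical inequalities}
The constants implied by $\lesssim$ may also depend on $m$ and $K$, but not on $T$, $N$ or any higher norm of $u$. We write $\nabla^j$ for the $j$-th covariant derivative. Besides the Sobolev embeddings, we use the following textbook facts (see for instance \cite[Chapter 13]{Ta}). For $1<q<\infty$ and integers $j\geq0$,
\begin{equation}\label{bessel}
\|f\|_{W^{j,q}}:=\sum_{l\leq j}\|\nabla^lf\|_{L^q}\simeq\|(1-\Delta)^{j/2}f\|_{L^q}.
\end{equation}
On $M^3$ one has Agmon's inequality $\|f\|_{L^\infty}^2\lesssim\|f\|_{H^1}\|f\|_{H^2}$. Lastly, $F$ maps $H^m$ continuously to itself, and
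\begin{equation}\label{tame}
\|F(f)\|_{H^j}\lesssim\|f\|_{L^\infty}^{p-1}\|f\|_{H^j},\qquad j=0,\dots,m.
\end{equation}
For odd $p$ this is the tame product estimate. For $2<p<3$ and $m=2$ it follows from the chain rule, since $F$ is $C^2$ and $\|\nabla f\|_{L^4}^2\lesssim\|f\|_{L^\infty}\|f\|_{H^2}$.

\section{Strichartz Estimates for the Linear Flow}

Dispersion enters the proof only through an inequality of the form
\begin{equation}\label{lin}
\|e^{it\Delta}f\|_{L^2((0,\tau);L^q)}\lesssim A\big(\|f\|_{L^2}+N^{-1}\|f\|_{H^1}\big),
\end{equation}
uniformly in a parameter $N\geq1$.

\subsection{The estimate on $M^2$}

\begin{proposition}\label{lin2}
If $d=2$, then \eqref{lin} holds with $(q,\tau,A)=(4,1,N^{s_0})$.
\end{proposition}

\begin{proof}
Use H\"older's inequality in time, then \eqref{L4}, and then the interpolation inequality
$\|f\|_{H^{s_0}}\leq N^{s_0}\|f\|_{L^2}^{1-s_0}(N^{-1}\|f\|_{H^1})^{s_0}$.
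\end{proof}

\subsection{The estimate on $M^3$}

Let $1=\sum_\lambda\pi_\lambda$, $\lambda=1,2,4,\dots$, be a smooth Littlewood--Paley decomposition with respect to $\sqrt{-\Delta}$. We quote from Burq, G\'erard and Tzvetkov \cite[Section 2]{BGT} the semiclassical Strichartz estimate (see also \cite{KT,ST}) and the Littlewood--Paley inequality on $M^3$:
\begin{gather}
\|e^{it\Delta}\pi_\lambda f\|_{L^2((0,1/\lambda);L^6)}\lesssim\|\pi_\lambda f\|_{L^2},\label{semi}\\
\|f\|_{L^6}^2\lesssim\sum_\lambda\|\pi_\lambda f\|_{L^6}^2.\label{LP}
\end{gather}

\begin{proposition}\label{lin3}
If $d=3$, then \eqref{lin} holds with $(q,\tau,A)=(6,1/N,1)$.
\end{proposition}

\begin{proof}
Cover $(0,1/N)$ by at most $1+\lambda/N$ intervals of length $1/\lambda$. Since $e^{it\Delta}$ is unitary, \eqref{semi} holds on each of them. By \eqref{LP},
\[
\|e^{it\Delta}f\|_{L^2((0,1/N);L^6)}^2
\lesssim\sum_\lambda\Big(1+\frac\lambda N\Big)\|\pi_\lambda f\|_{L^2}^2
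\lesssim\|f\|_{L^2}^2+N^{-2}\|f\|_{H^1}^2.\qedhere
\]
\end{proof}

\section{A Modified Energy for Sobolev norms of any order}

In this section $u\in C(\R;H^m)$ solves \eqref{nls}, in any of the three cases. By the equation, $u\in C^1(\R;H^{m-2})$.

\subsection{The energy and its time derivative}

We identify $\C$ with $\R^2$, with scalar product $z\cdot\zeta=\mathrm{Re}(z\bar\zeta)$. Then $F$ is the gradient of the convex function $|z|^{p+1}/(p+1)$, so $F'(z)$ is a symmetric nonnegative $2\times2$ matrix. By homogeneity, $|F^{(\ell)}(z)|\lesssim|z|^{p-\ell}$ for integers $0\leq\ell\leq p$.

Such matrices act on complex vector fields component by component, in any real frame. For functions or vector fields we write $\langle f,h\rangle=\int_{M^d}f\cdot h$, and we use the same notation for the pairing of $H^1$ with $H^{-1}$. Set
\[
D=\Delta^k\quad\text{if }m=2k+1,\qquad D=\nabla\Delta^k\quad\text{if }m=2k+2.
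\]
This is a differential operator of order $m-1$, with real coefficients and no term of order zero, and $D^*D=(-\Delta)^{m-1}$. The energy is
\[
\E_m(f)=\|(-\Delta)^{m/2}f\|_{L^2}^2+\langle F'(f)Df,Df\rangle.
\]
Since $F'\geq0$ and $H^m\subset L^\infty$, we have
\begin{equation}\label{coercive}
\|(-\Delta)^{m/2}f\|_{L^2}^2\leq\E_m(f)\lesssim\|f\|_{H^m}^2+\|f\|_{H^m}^{p+1}.
\end{equation}
We also introduce the remainder in the chain rule,
\begin{equation}\label{defR}
R=D(F(u))-F'(u)Du.
\end{equation}

\begin{proposition}\label{identity}
The function $t\mapsto\E_m(u(t))$ is $C^1$, and
\[
\frac d{dt}\E_m(u)=\langle F''(u)[\partial_tu,Du],Du\rangle-2\langle R,D\partial_tu\rangle.
\]
\end{proposition}

\begin{proof}
Let $u_n$ and $F_n$ be the coefficients of $u$ and $F(u)$ in a real orthonormal basis of eigenfunctions of $-\Delta$, with eigenvalues $\mu_n$. The equation reads $i\dot u_n=\mu_nu_n+F_n$. As $(i\dot u_n)\cdot\dot u_n=0$, we get
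\[
\frac d{dt}\,\mu_n|u_n|^2=-2F_n\cdot\dot u_n.
\]
Multiply by $\mu_n^{m-1}$, integrate in time and sum over $n$. This is legitimate because $\sum_n\mu_n^{m-1}|F_n||\dot u_n|\lesssim\|F(u)\|_{H^m}\|\partial_tu\|_{H^{m-2}}$. We obtain
\begin{equation}\label{kinetic}
\frac d{dt}\|(-\Delta)^{m/2}u\|_{L^2}^2=-2\langle D(F(u)),D\partial_tu\rangle.
\end{equation}
Next, the product rule and the symmetry of $F'(u)$ give
\begin{equation}\label{potential}
\frac d{dt}\langle F'(u)Du,Du\rangle
=2\langle F'(u)Du,D\partial_tu\rangle+\langle F''(u)[\partial_tu,Du],Du\rangle.
\end{equation}
To justify \eqref{potential}, which does not use the equation, write it in integrated form for the partial sums of the eigenfunction expansion of $u$. These converge to $u$ in $C_tH^m\cap C^1_tH^{m-2}$ on bounded time intervals. We may pass to the limit because each pairing is a continuous function of $(u,\partial_tu)\in H^m\times H^{m-2}$: indeed $F$ is $C^2$, $H^2\subset L^\infty$ and $H^1\subset L^4$. Adding \eqref{kinetic} and \eqref{potential} proves the proposition.
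\end{proof}

\subsection{The increment of the energy}

Fix $T>0$ and set
\[
\nu(t)=\big(1+\E_m(u(t))\big)^{\frac1{2m-2}},\qquad N=\max_{[0,T]}\nu\geq1.
\]
By \eqref{coercive}, $\nu(0)\leq C(\|\varphi\|_{H^m})$. By \eqref{coercive}, \eqref{H1} and interpolation, we have on $[0,T]$
\begin{equation}\label{Hs}
\|u\|_{H^s}\lesssim N^{s-1},\qquad1\leq s\leq m.
\end{equation}
It is therefore enough to bound $N$. We first note that, on $[0,T]$,
\begin{equation}\label{Linfty}
\|u\|_{L^\infty}^{p-1}\lesssim N.
\end{equation}
This follows from \eqref{Hs}, by the embedding $H^{1+\frac1{p-1}}\subset L^\infty$ if $d=2$, and by Agmon's inequality and $p\leq3$ if $d=3$. The equation, \eqref{tame} and the bound $\|u\|_{H^j}\lesssim N^j$ then give
\begin{equation}\label{ut}
\|\partial_tu\|_{H^j}\lesssim\|u\|_{H^{j+2}}+N\|u\|_{H^j}\lesssim N^{j+1},\qquad j=0,\dots,m-2.
\end{equation}

We collect the derivatives of $u$ in two functions on $[0,T]\times M^d$,
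\[
U=\sum_{j=0}^{m-2}N^{-j}|\nabla^ju|,\qquad
G=\sum_{j=1}^{m-1}N^{1-j}|\nabla^ju|.
\]
For $m=2$ they are just $|u|$ and $|\nabla u|$. The weights are chosen so that they obey the same estimates for every $m$.

\begin{proposition}\label{key}
There is a constant $C=C(m,K)$ such that
\begin{equation}\label{master}
N\leq\nu(0)+C\int_0^T\|U^{p-2}G^2\|_{L^2}\,dt.
\end{equation}
\end{proposition}

\begin{proof}
We claim that, pointwise,
\begin{equation}\label{pointwise}
|Du|\lesssim N^{m-2}G,\qquad|R|+|\nabla R|\lesssim N^{m-2}U^{p-2}G^2.
\end{equation}
Cover $M^d$ by finitely many relatively compact coordinate patches. In each of them we have, for $\alpha\neq0$,
\[
|\partial^\alpha u|\lesssim N^{|\alpha|-1}G\quad\text{if }|\alpha|\leq m-1,\qquad
|\partial^\alpha u|\lesssim N^{|\alpha|}U\quad\text{if }|\alpha|\leq m-2.
\]
This gives the bound on $Du$.

If $m=2$, then $D=\nabla$ and $R=0$. If $m\geq3$, then $F$ is a polynomial of degree $p$. Expand $D(F(u))$ by the chain rule. Since $D$ has real coefficients and no term of order zero, the terms containing $F'(u)$ add up to $F'(u)Du$, and all other terms contain higher derivatives of $F$. Hence the components of $R$ and $\nabla R$ are linear combinations, with smooth coefficients, of terms
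\[
F^{(\ell)}(u)[\partial^{\alpha_1}u,\dots,\partial^{\alpha_\ell}u],\qquad
2\leq\ell\leq p,\quad|\alpha_i|\geq1,\quad\sum_i|\alpha_i|\leq m.
\]
These constraints force $|\alpha_1|,|\alpha_2|\leq m-1$, and $|\alpha_i|\leq m-2$ for $i\geq3$. We bound the first two factors using $G$ and the others using $U$. As $|u|\leq U$, each term is
\[
\lesssim|u|^{p-\ell}\,N^{\sum_i|\alpha_i|-2}\,G^2\,U^{\ell-2}\leq N^{m-2}U^{p-2}G^2,
\]
which proves \eqref{pointwise}.

Proposition \ref{identity}, \eqref{ut} and \eqref{pointwise} now yield
\begin{align*}
\Big|\frac d{dt}\E_m(u)\Big|
&\lesssim\|\partial_tu\|_{L^2}\big\||u|^{p-2}|Du|^2\big\|_{L^2}+\|\partial_tu\|_{H^{m-2}}\|R\|_{H^1}\\
&\lesssim\big(N\cdot N^{2m-4}+N^{m-1}\cdot N^{m-2}\big)\|U^{p-2}G^2\|_{L^2}.
\end{align*}
Integrating up to a time at which $\nu=N$, we find
\[
N^{2m-2}\leq\nu(0)^{2m-2}+CN^{2m-3}\int_0^T\|U^{p-2}G^2\|_{L^2}\,dt.
\]
It remains to divide by $N^{2m-3}$ and to use $\nu(0)\leq N$.
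\end{proof}

\subsection{Strichartz Estimates along the Nonlinear Flow}

\begin{proposition}\label{nonlin}
Suppose that \eqref{lin} holds with parameters $(q,\tau,A)$, where $1<q<\infty$. For every interval $I\subset[0,T]$ of length at most $\tau$,
\[
\|G\|_{L^2(I;L^q)}\lesssim A\Big(1+\int_I\|u\|_{L^\infty}^{p-1}\,dt\Big).
\]
\end{proposition}

\begin{proof}
Let $1\leq j\leq m-1$. Applying \eqref{lin} to $(1-\Delta)^{j/2}f$ and using \eqref{bessel}, we get
\[
\|e^{it\Delta}f\|_{L^2((0,\tau);W^{j,q})}\lesssim A\big(\|f\|_{H^j}+N^{-1}\|f\|_{H^{j+1}}\big).
\]
Let $s\in I$. By \eqref{Hs} and \eqref{tame}, the right-hand side is $\lesssim AN^{j-1}$ for $f=u(s)$, and $\lesssim AN^{j-1}\|u(s)\|_{L^\infty}^{p-1}$ for $f=F(u(s))$. With $a=\inf I$, Duhamel's formula reads
\[
u(t)=e^{i(t-a)\Delta}u(a)-i\int_a^te^{i(t-s)\Delta}F(u(s))\,ds.
\]
Minkowski's inequality therefore gives
\[
N^{1-j}\|u\|_{L^2(I;W^{j,q})}\lesssim A\Big(1+\int_I\|u\|_{L^\infty}^{p-1}\,dt\Big),
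\]
and we sum over $j$.
\end{proof}

\section{Polynomial growth of $H^m$ for odd powers on $M^2$}

\begin{proof}[Proof of Theorem \ref{th2d}]
Choose $\delta\in(0,1)$ so small that $\kappa=2s_0+(3p-4)\delta$ satisfies
\[
\kappa<1,\qquad\frac{m-1}{1-\kappa}\leq\frac{m-1}{1-2s_0}+\epsilon.
\]
Constants may now depend on $\delta$. The embedding $H^{1+\delta}\subset L^\infty$ and \eqref{Hs} give $\|u\|_{L^\infty}\leq\|U\|_{L^\infty}\lesssim N^\delta$ on $[0,T]$. If $I\subset[0,T]$ has length at most $1$, then by Propositions \ref{lin2} and \ref{nonlin},
\[
\int_I\|U^{p-2}G^2\|_{L^2}\,dt
\lesssim N^{(p-2)\delta}\|G\|_{L^2(I;L^4)}^2
\lesssim N^{(p-2)\delta}N^{2s_0+2(p-1)\delta}=N^\kappa.
\]
At most $1+T$ such intervals cover $[0,T]$, so \eqref{master} gives
\[
N\leq\nu(0)+C(1+T)N^\kappa.
\]
Dividing by $N^\kappa\geq1$, we get $N^{1-\kappa}\leq\nu(0)+C(1+T)$. The theorem follows, since $\|u\|_{H^m}\lesssim N^{m-1}$ on $[0,T]$.
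\end{proof}

\section{Exponential growth of $H^m$ for cubic NLS on $M^3$}

Let $d=3$ and $2<p\leq3$. The embedding $H^1\subset L^6$ and \eqref{Hs} give
\begin{equation}\label{UG}
\|U\|_{L^6}+\|G\|_{L^2}\lesssim1\qquad\text{on }[0,T].
\end{equation}
On an interval $I\subset[0,T]$ of length at most $1/N$ we have $\int_I\|u\|_{L^\infty}^{p-1}\,dt\lesssim1$, by \eqref{Linfty}. Propositions \ref{lin3} and \ref{nonlin} thus give
\begin{equation}\label{G6}
\|G\|_{L^2(I;L^6)}\lesssim1.
\end{equation}
At most $1+TN$ such intervals cover $[0,T]$.

\begin{proof}[Proof of Theorem \ref{th3d}]
Here $p=3$ and $\|UG^2\|_{L^2}\leq\|U\|_{L^6}\|G\|_{L^6}^2$. By \eqref{master}, \eqref{UG} and \eqref{G6},
\[
N\leq\nu(0)+C(1+TN),\qquad C=C(m,K).
\]
Taking $T=T_0:=1/(2C)$ and recalling that $\nu\geq1$, we obtain
\[
\max_{[0,T_0]}\nu\leq2\nu(0)+2C\leq(2+2C)\,\nu(0).
\]
Time translations of $u$ do not change $K$, so the same bound holds from any initial time. Hence $\nu(t)\leq(2+2C)^{1+t/T_0}\nu(0)$ for all $t\geq0$. The theorem follows, since $\|u(t)\|_{H^m}\lesssim\nu(t)^{m-1}$.
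\end{proof}

\section{Polynomial growth of $H^2$ for sub-cubic powers on $M^3$}

\begin{proof}[Proof of Theorem \ref{thsub}]
Let $\theta=\frac{p+1}4<1$, so that $\frac{p-2}6+\frac{2-2\theta}2+\frac{2\theta}6=\frac12$. By H\"older's inequality and \eqref{UG},
\[
\|U^{p-2}G^2\|_{L^2}\leq\|U\|_{L^6}^{p-2}\|G\|_{L^2}^{2-2\theta}\|G\|_{L^6}^{2\theta}\lesssim\|G\|_{L^6}^{2\theta}.
\]
If $I\subset[0,T]$ has length at most $1/N$, then H\"older's inequality in time and \eqref{G6} give
\[
\int_I\|G\|_{L^6}^{2\theta}\,dt\leq|I|^{1-\theta}\|G\|_{L^2(I;L^6)}^{2\theta}\lesssim N^{\theta-1}.
\]
Summing over at most $1+TN$ intervals, we deduce from \eqref{master} that
\[
N\leq\nu(0)+C+CTN^\theta.
\]
Dividing by $N^\theta\geq1$, we get $N^{\frac{3-p}4}\leq\nu(0)+C(1+T)$. The theorem follows, since $\|u\|_{H^2}\lesssim N$ on $[0,T]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B1} J. Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations. I. Schr\"odinger equations}, Geom. Funct. Anal. 3 (1993), 107--156.

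\bibitem{B2} J. Bourgain, \emph{On the growth in time of higher Sobolev norms of smooth solutions of Hamiltonian PDE}, Int. Math. Res. Not. (1996), no. 6, 277--304.

\bibitem{BGT} N. Burq, P. G\'erard, N. Tzvetkov, \emph{Strichartz inequalities and the nonlinear Schr\"odinger equation on compact manifolds}, Amer. J. Math. 126 (2004), 569--605.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, \emph{Transfer of energy to high frequencies in the cubic defocusing nonlinear Schr\"odinger equation}, Invent. Math. 181 (2010), 39--113.

\bibitem{HQ} X. Huang, C. Quinn, \emph{Inhomogeneous Strichartz estimates on manifolds with nonpositive curvature and applications}, arXiv:2607.09085.

\bibitem{KT} M. Keel, T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998), 955--980.

\bibitem{OT} T. Oh, N. Tzvetkov, \emph{Quasi-invariant Gaussian measures for the two-dimensional defocusing cubic nonlinear wave equation}, J. Eur. Math. Soc. 22 (2020), 1785--1826.

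\bibitem{OV} T. Ozawa, N. Visciglia, \emph{An improvement on the Br\'ezis--Gallou\"et technique for 2D NLS and 1D half-wave equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 33 (2016), 1069--1079.

\bibitem{PTV} F. Planchon, N. Tzvetkov, N. Visciglia, \emph{On the growth of Sobolev norms for NLS on 2- and 3-dimensional manifolds}, Anal. PDE 10 (2017), 1123--1147; arXiv:1607.08903.

\bibitem{PTV2} F. Planchon, N. Tzvetkov, N. Visciglia, \emph{Growth of Sobolev norms for 2d NLS with harmonic potential}, arXiv:2110.14912.

\bibitem{S} G. Staffilani, \emph{On the growth of high Sobolev norms of solutions for KdV and Schr\"odinger equations}, Duke Math. J. 86 (1997), 109--142.

\bibitem{ST} G. Staffilani, D. Tataru, \emph{Strichartz estimates for a Schr\"odinger operator with nonsmooth coefficients}, Comm. Partial Differential Equations 27 (2002), 1337--1372.

\bibitem{Ta} M. E. Taylor, \emph{Partial Differential Equations III: Nonlinear Equations}, 2nd ed., Springer, 2011.

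\bibitem{TV} L. Tolomeo, N. Visciglia, \emph{Quasi invariant Gaussian measures for the nonlinear Schr\"odinger equation on $\T^2$}, arXiv:2512.13113.

\bibitem{Ts} M. Tsutsumi, \emph{On smooth solutions to the initial-boundary value problem for the nonlinear Schr\"odinger equation in two space dimensions}, Nonlinear Anal. 13 (1989), 1051--1056.

\bibitem{Z} S. Zhong, \emph{The growth in time of higher Sobolev norms of solutions to Schr\"odinger equations on compact Riemannian manifolds}, J. Differential Equations 245 (2008), 359--376.

\end{thebibliography}

\end{document}
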